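\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\df}{\operatorname{def}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{On the maximum number of edges in $3$-flow-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bridgeless graph is {\em $3$-flow-critical} if it has no nowhere-zero $3$-flow but acquires one when any edge is contracted. Li, Ma, Shi, Wang and Wu proved that such a graph on $n$ vertices has at most $4n-10$ edges, and conjectured that the maximum is $3n-8$ for $n\ge 7$. Jafari recently obtained the bound $3n-7$. We prove the conjecture for all $n\ge 3\cdot 10^7$, and in fact for all $Z_3$-reduced graphs of these orders. For the remaining orders, we show that a counterexample would yield a $5$-edge-connected graph of bounded order that is not $Z_3$-connected. The proof combines effective resistances with a fixed point theorem.
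\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. For $S\subseteq V(G)$, we write $d(S)$ for the number of edges between $S$ and its complement $S^c$. The set of vertices of degree three is $V_3(G)$, and the minimum degree is $\delta(G)$.

A {\em $Z_3$-boundary} of $G$ is a function $\beta:V(G)\to Z_3$ whose values sum to zero. A {\em $\beta$-orientation} is an orientation in which the net outflow $d^+(v)-d^-(v)$ is congruent to $\beta(v)$ modulo $3$ at every vertex $v$. Having a nowhere-zero $3$-flow is equivalent to having such an orientation for $\beta=0$. A graph is {\em $Z_3$-connected} if it has a $\beta$-orientation for every $Z_3$-boundary $\beta$. It is {\em $Z_3$-reduced} if no subgraph with at least two vertices is $Z_3$-connected.

A bridgeless graph $G$ without a nowhere-zero $3$-flow is {\em $3$-flow-critical} if $G/e$ has such a flow for every edge $e$. Motivated by Tutte's $3$-flow conjecture, Li, Ma, Shi, Wang and Wu studied the density of these graphs.

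\begin{theorem}[Li et al.\ \cite{LMSWW}]\label{thm:source}
Every $3$-flow-critical graph $G$ on $n$ vertices is $Z_3$-reduced and satisfies $\frac{8n-2}{5}\le |E(G)|\le 4n-10$.
\end{theorem}

Let $K_{3,n-3}^+$ be the graph $K_{3,n-3}$ with one edge added inside the part of size three. It has $3n-8$ edges, and they showed that it is $3$-flow-critical for $n\ge 6$.

\begin{conjecture}[Li et al.\ \cite{LMSWW}]\label{conj}
Every $3$-flow-critical graph on $n\ge 7$ vertices has at most $3n-8$ edges.
\end{conjecture}

Dvo\v{r}\'ak and Norin \cite{DN} raised the lower bound in Theorem \ref{thm:source} to $\frac53 n$ for $G\not\cong K_4$, which is asymptotically tight by a construction of Dvo\v{r}\'ak and Feghali \cite{DF}. Upper bounds under restrictions on the genus or the degrees were given in \cite{DM,ADLMSS}. The best general upper bound is due to Jafari, who notes that Conjecture \ref{conj} remains open.

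\begin{theorem}[Jafari \cite{Jafari}]\label{thm:jafari}
Every $Z_3$-reduced graph on $n\ge 5$ vertices has at most $3n-7$ edges.
\end{theorem}

Our main result gives the exact maximum for all large $n$.

\begin{theorem}\label{thm:main}
Let $n\ge 3\cdot 10^7$. Every $Z_3$-reduced graph $G$ on $n$ vertices satisfies
$$|E(G)|\le 3n-8.$$
Consequently, the maximum number of edges in a $3$-flow-critical graph on $n$ vertices is exactly $3n-8$.
\end{theorem}

We have not optimized the threshold. The smaller orders are related to the conjecture of Jaeger, Linial, Payan and Tarsi \cite{JLPT} that every $5$-edge-connected graph is $Z_3$-connected.

\begin{theorem}\label{thm:small}
Suppose that some $Z_3$-reduced graph on $n\ge 7$ vertices has more than $3n-8$ edges, and choose one with $n$ minimum. Then it is $5$-edge-connected, and $14\le n<1.5\cdot 10^7$.
\end{theorem}

Thus Conjecture \ref{conj} also holds for $7\le n\le 13$, and it follows in full from finitely many instances of the conjecture of Jaeger et al. We do not prove it unconditionally for $14\le n<3\cdot 10^7$.

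Our starting point is the method of \cite{Jafari}. There, an approximation lemma based on work of Alon, Buci\'c and Davies produces a real flow that nearly obeys all cut constraints, and parity removes any excess smaller than $2$. We use an electrical form of this argument, in which the edges that a graph lacks for three disjoint spanning trees are spread over all pairs of vertices. For a graph with $3n-7$ edges, this bounds the excess by $2n/(n-1)$, which is just too large. The new step is to analyze this nearly tight case. A fixed point argument shows that a counterexample gives a network whose effective resistances are close to those between the leaves of a star. This is impossible when the minimum degree is at least four.

Section 2 sets up the electrical argument. Section 3 treats graphs of minimum degree at least four. Section 4 deals with vertices of small degree and completes the proofs of Theorems \ref{thm:main} and \ref{thm:small}.

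\section{Properties of $Z_3$-reduced graphs}

Let $G$ have vertex set $V$, with $n=|V|$. For $x\in\mathbb{R}^V$ and $S\subseteq V$, put $x(S)=\sum_{v\in S}x(v)$. The indicator vectors of $S$ and of a vertex $v$ are $\chi_S$ and $\chi_v$. A {\em pair} is a two-element subset of $V$, whether or not it is an edge. The {\em deficiency} of a nonempty set $X\subseteq V$ is
$$\df(X)=3(|X|-1)-|E(G[X])|,$$
and $\df(G)=\df(V)$. So $G$ has $3n-7$ edges exactly when $\df(G)=4$.

\begin{lemma}[Lai \cite{Lai}]\label{lem:lai}
Two vertices joined by two parallel edges form a $Z_3$-connected graph. If a subgraph $H$ of $G$ and the contraction $G/H$ are both $Z_3$-connected, then so is $G$.
\end{lemma}

In particular, $Z_3$-reduced graphs are simple.

\begin{lemma}[Hakimi \cite{Hakimi}]\label{lem:hakimi}
Let $x\in\mathbb{Z}^V$ satisfy $x(V)=0$ and $x(v)\equiv d(v)\pmod 2$ for all $v$. Then $G$ has an orientation with net outflow $x(v)$ at every vertex $v$ if and only if $|x(S)|\le d(S)$ for all $S\subseteq V$.
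\end{lemma}

Suppose that every pair $uv$ has a positive {\em conductance} $c_{uv}$. The Laplacian $L$ is defined by $(Lh)(u)=\sum_{v\ne u}c_{uv}(h(u)-h(v))$. Its pseudoinverse $\Gamma$ is symmetric and positive semidefinite, its kernel consists of the constant vectors, and
$$L\Gamma=\Gamma L=I-\tfrac1n J,$$
where $J$ is the all-ones matrix. Put $Q(x)=x^{\mathsf T}\Gamma x$. The {\em effective resistance} between $u$ and $v$ is
$$R_{uv}=Q(\chi_u-\chi_v)=\Gamma_{uu}+\Gamma_{vv}-2\Gamma_{uv}.$$
We use two standard facts (see \cite{LP}). First, $R$ satisfies the triangle inequality. Second, if a spanning tree of the complete graph on $V$ is chosen with probability proportional to the product of its conductances, then it contains $uv$ with probability $c_{uv}R_{uv}$.

\begin{definition}
Let $G$ be simple, with $n\ge 3$. For a function $w$ on the pairs, let $w(X)$ be its sum over the pairs inside $X$. We call $w$ {\em admissible} if it is positive on every pair, $w(V)=\df(G)$, and $w(X)<\df(X)$ whenever $2\le |X|<n$.
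\end{definition}

Let $a_{uv}=1$ if $uv\in E(G)$, and $a_{uv}=0$ otherwise. The next lemma is the usual construction of a maximum entropy distribution on spanning trees (see \cite{AGMOS}).

\begin{lemma}\label{lem:cond}
For every admissible $w$ there are positive conductances, depending continuously on $w$, such that $3c_{uv}R_{uv}=a_{uv}+w_{uv}$ for every pair $uv$.
\end{lemma}

\begin{proof}
Put $p=(a+w)/3$. Then $p>0$, $p(V)=n-1$, and $p(X)<|X|-1$ for $2\le|X|<n$. By Edmonds' description \cite{Edmonds} of the spanning tree polytope of the complete graph, $p$ is an interior point of this polytope within the hyperplane $p(V)=n-1$.

Let $U$ be the space of real functions on the pairs with sum zero. For $t\in U$ put
$$\Phi(t)=\log\sum_T \exp\big(t\cdot(\chi_T-p)\big),$$
where $T$ ranges over the spanning trees of the complete graph and $\chi_T$ is the indicator vector of $E(T)$. Since $p$ is interior, $\Phi(t)\to\infty$ as $\|t\|\to\infty$. The Hessian of $\Phi$ is the covariance matrix of $\chi_T$ when $T$ has probability proportional to $\exp(t\cdot\chi_T)$, and it is positive definite on $U$. Hence $\Phi$ has a unique minimizer $t$, which is continuous in $p$ by the implicit function theorem. The gradient $\Ex\chi_T-p$ lies in $U$, so it vanishes at this minimizer. Take $c_{uv}=\exp(t_{uv})$.
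\end{proof}

Whenever an admissible $w$ is given, $\Gamma$, $Q$ and $R$ refer to these conductances.

Now fix a $Z_3$-boundary $\beta$ for which $G$ has no $\beta$-orientation. Let $\cL(\beta)$ be the set of all $x\in\mathbb{Z}^V$ such that $x(V)=0$ and
$$x(v)\equiv d(v)\pmod 2,\qquad x(v)\equiv\beta(v)\pmod 3\qquad\text{for all }v\in V.$$
Any solution of these congruences has sum divisible by $6$, so $\cL(\beta)$ is nonempty. For $x\in\cL(\beta)$ we have $x(S)\equiv d(S)\pmod 2$ and $x(S^c)=-x(S)$. Hence Lemma \ref{lem:hakimi} gives a set $S$ with
\begin{equation}\label{eq:viol}
x(S)\ge d(S)+2.
\end{equation}
We call $(x,S)$ an {\em obstruction} for $w$ if $x$ minimizes $Q$ over $\cL(\beta)$ and $S$ satisfies (\ref{eq:viol}). Obstructions exist, since $Q$ is positive definite on vectors with sum zero. For an obstruction, put $\varphi=\frac13\Gamma x$ and
$$\theta_{uv}=\frac{\varphi(u)-\varphi(v)}{R_{uv}}\qquad\text{for }u\in S,\ v\in S^c.$$
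On pairs that $S$ does not separate, put $\theta=0$.

\begin{lemma}\label{lem:obs}
Every obstruction for an admissible $w$ satisfies $|\theta_{uv}|\le1$ for all pairs $uv$, and $w\cdot\theta\ge2$.
\end{lemma}

\begin{proof}
For distinct $u$ and $v$, the vector $x-6(\chi_u-\chi_v)$ lies in $\cL(\beta)$. Therefore
$$0\le Q\big(x-6(\chi_u-\chi_v)\big)-Q(x)=36\big(R_{uv}-\varphi(u)+\varphi(v)\big),$$
which gives $|\theta_{uv}|\le 1$. Since $x=3L\varphi$, Lemma \ref{lem:cond} yields
$$x(S)=\sum_{u\in S,\,v\in S^c}3c_{uv}\big(\varphi(u)-\varphi(v)\big)=(a+w)\cdot\theta\le d(S)+w\cdot\theta.$$
Now apply (\ref{eq:viol}).
\end{proof}

Lemma \ref{lem:obs} is our version of the approximation and parity argument of \cite{Jafari}. To keep the paper self-contained, we use it to derive Jafari's bound.

\begin{proof}[Proof of Theorem \ref{thm:jafari}]
Take a counterexample $G$ with $n\ge5$ minimum, and delete edges until $\df(G)=3$. By simplicity and the minimality of $n$, a proper subset $X$ has $\df(X)\ge2$ if $|X|=2$, and $\df(X)\ge3$ if $|X|\ge3$. So the constant function $w=3/\binom n2$ is admissible. As $G$ is not $Z_3$-connected, there is an obstruction for some $\beta$. A set separates at most $n^2/4$ pairs, so $w\cdot\theta\le\frac{3n}{2(n-1)}<2$. This contradicts Lemma \ref{lem:obs}.
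\end{proof}

Thus every vertex set $X$ of a $Z_3$-reduced graph satisfies
\begin{equation}\label{eq:def}
\df(X)\ge
\begin{cases}
2&\text{if }|X|=2,\\
3&\text{if }|X|\in\{3,4\},\\
4&\text{if }|X|\ge5.
\end{cases}
\end{equation}

\section{The upper bound for minimum degree four}

In this section we prove the following theorem.

\begin{theorem}\label{thm:deg4}
If $G$ is $Z_3$-reduced, $\df(G)=4$ and $\delta(G)\ge4$, then $G$ has fewer than $1.5\cdot10^7$ vertices.
\end{theorem}

For given conductances, write $\alpha=\max_v\Gamma_{vv}$. Since $\Gamma$ is positive semidefinite,
\begin{equation}\label{eq:alpha}
|\Gamma_{uv}|\le\alpha\quad\text{and}\quad R_{uv}\le4\alpha\qquad\text{for all }u,v.
\end{equation}
The minimum degree enters only through the next lemma.

\begin{lemma}\label{lem:network}
Let $n\ge10^5$. Suppose that every vertex lies in at least four pairs $uv$ with $c_{uv}R_{uv}\ge\frac13$. Then $\Gamma_{uv}>\alpha/100$ for some distinct $u$ and $v$.
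\end{lemma}

\begin{proof}
Scale the conductances so that $\alpha=1$, and suppose that $\Gamma_{uv}\le\frac1{100}$ whenever $u\ne v$. Put $c(u)=\sum_{v\ne u}c_{uv}$ and $\eta=0.011$, so that $\frac1{99}+\frac4n<\eta$. The diagonal entries of $L\Gamma$ give
\begin{equation}\label{eq:diag}
c(u)\Gamma_{uu}-\sum_{v\ne u}c_{uv}\Gamma_{uv}=1-\frac1n,
\qquad\text{and hence}\qquad
\Gamma_{uu}\le\frac1{c(u)}+\frac1{100}.
\end{equation}

Choose $z$ with $\Gamma_{zz}=1$. Then $c(z)\le\frac{100}{99}$. Among the four given pairs at $z$, let $zy$ have the smallest conductance, and put $b=c_{zy}$. Since $b\le c(z)/4$ and $R_{zy}\le4$,
\begin{equation}\label{eq:b}
\tfrac1{12}\le b\le0.26.
\end{equation}
Let $h=\chi_z+\frac{b}{c(y)}\chi_y$. Then $(\Gamma\chi_z)^{\mathsf T}Lh=h(z)-\frac1n h(V)\ge1-\frac2n$. The Cauchy--Schwarz inequality for $L$ gives
$$1-\frac4n\le\Gamma_{zz}\cdot h^{\mathsf T}Lh=c(z)-\frac{b^2}{c(y)}.$$
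Thus $c(z)\ge1-\frac4n$ and $b^2/c(y)\le\eta$. Applying (\ref{eq:diag}) at $y$ and at $z$, we obtain
$$b^2\Gamma_{yy}\le\eta(1+b^2)
\qquad\text{and}\qquad
b\,\Gamma_{zy}\ge c(z)-1-\frac{c(z)}{100}\ge-\eta.$$
Consequently,
$$\frac b3\le b^2R_{zy}=b^2(1+\Gamma_{yy}-2\Gamma_{zy})\le b^2+\eta(1+b)^2.$$
But in the range (\ref{eq:b}) we have $\frac b3-b^2>0.019$ and $\eta(1+b)^2<0.018$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg4}]
Suppose that $n\ge1.5\cdot10^7$, and fix $\beta$ such that $G$ has no $\beta$-orientation. Let $M=\binom n2$, and let $\Delta$ be the simplex of probability vectors on the pairs. For $q\in\Delta$ and a pair $f$, define
$$w^q_f=\frac{8}{3M}+\frac43q_f.$$
We have $w^q(V)=4$, and $w^q(X)<4$ for every proper subset $X$. If $|X|\le4$, then $w^q(X)\le\frac{16}M+\frac43<2$. By (\ref{eq:def}), every $w^q$ is admissible.

\begin{claim}\label{cl:fixed}
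There are $q\in\Delta$ and a probability distribution on the obstructions for $w^q$ such that $\tau=\Ex\theta$ satisfies
$$\sum_f\tau_f\ge\frac M2
\qquad\text{and}\qquad
\tau_f\ge\frac12-\frac1{n-1}\quad\text{for every pair }f.$$
\end{claim}

\begin{proof}
Let $\Theta(q)\subseteq[-1,1]^M$ be the convex hull of the vectors $\theta$ of the obstructions for $w^q$. The form $Q$ is positive definite on vectors with sum zero and varies continuously over the compact set $\Delta$. So all its minimizers, for all $q$, lie in one finite subset of $\cL(\beta)$. It follows that if $q'$ is close enough to $q$, then every obstruction for $w^{q'}$ is an obstruction for $w^q$. For fixed $(x,S)$, the vector $\theta$ is continuous in $q$. Hence the correspondence $\Theta$ has a closed graph.

Consider the correspondence
$$(q,\tau)\longmapsto\{q'\in\Delta:\ q'\cdot\tau=\min_f\tau_f\}\times\Theta(q)$$
on $\Delta\times[-1,1]^M$. It has nonempty convex values and a closed graph, so it has a fixed point $(q,\tau)$ by Kakutani's theorem \cite{Kakutani}. Since $\tau\in\Theta(q)$, we have $\tau=\Ex\theta$ for some distribution on the obstructions for $w^q$.

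Let $\bar\tau$ be the average of the entries of $\tau$. By Lemma \ref{lem:obs},
$$2\le w^q\cdot\tau=\frac83\bar\tau+\frac43\min_f\tau_f.$$
This gives $\bar\tau\ge\frac12$. On the other hand, a set separates at most $n^2/4$ pairs, so $\bar\tau\le\frac{n}{2(n-1)}$. Therefore $\min_f\tau_f\ge\frac32-2\bar\tau\ge\frac12-\frac1{n-1}$.
\end{proof}

Fix this $q$, and let $(x,S)$ be a random obstruction with this distribution. The matrices $\Gamma$ and $R$ are now fixed, while $S$, $\varphi$ and $\theta$ are random. Let $\ell_{uv}$ be the probability that $S$ separates $u$ and $v$, so that $\ell_{uv}\ge\tau_{uv}$. Put $s=\chi_S-\chi_{S^c}$ and $Z=s(V)$. The set $S$ separates $(n^2-Z^2)/4$ pairs. By Claim \ref{cl:fixed}, the mean of this number is at least $n(n-1)/4$. Hence
\begin{equation}\label{eq:Z}
\Ex Z^2\le n.
\end{equation}
Define $\sigma_{uv}=R_{uv}(1-\theta_{uv})\ge0$ if $S$ separates $u$ and $v$, and $\sigma_{uv}=0$ otherwise. Let $\sigma(u)=\sum_{v\ne u}\sigma_{uv}$.

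\begin{claim}\label{cl:moments}
For every vertex $u$,
$$\Ex\sigma(u)\le2\alpha(\sqrt n+3),\qquad
\Ex|(\Gamma s)(u)|\le\alpha\sqrt{6n},\qquad
\Ex Q(s)\le6\alpha n.$$
\end{claim}

\begin{proof}
By (\ref{eq:alpha}), $\Ex\sigma_{uv}=R_{uv}(\ell_{uv}-\tau_{uv})\le4\alpha(\ell_{uv}-\tau_{uv})$. By (\ref{eq:Z}) and Claim \ref{cl:fixed},
$$\sum_{v\ne u}\ell_{uv}=\Ex\,\frac{n-s(u)Z}2\le\frac{n+\sqrt n}2
\qquad\text{and}\qquad
\sum_{v\ne u}\tau_{uv}\ge\frac{n-3}2.$$
The first inequality follows.

Let $K=\Ex\,ss^{\mathsf T}$. Its diagonal entries equal $1$, and its other entries satisfy $K_{vv'}=1-2\ell_{vv'}\le\frac2{n-1}$. So its positive entries sum to at most $3n$. The sum of all its entries is $\Ex Z^2\ge0$, and thus $\sum_{v,v'}|K_{vv'}|\le6n$. By (\ref{eq:alpha}),
$$\Ex\big[(\Gamma s)(u)^2\big]=\sum_{v,v'}\Gamma_{uv}\Gamma_{uv'}K_{vv'}\le6\alpha^2n,
\qquad
\Ex Q(s)=\sum_{v,v'}\Gamma_{vv'}K_{vv'}\le6\alpha n.$$
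These give the other two inequalities.
\end{proof}

\begin{claim}\label{cl:star}
For all distinct vertices $z$ and $y$, we have $\Gamma_{zy}\le37\alpha/\sqrt n$.
\end{claim}

\begin{proof}
We may assume that $\Gamma_{zy}>0$. Consider an outcome in which $S$ separates $z$ and $y$, and let $A\ni z$ and $B\ni y$ be the two sides. For $u\in A$ and $v\in B$ we have $\sigma_{uv}=R_{uv}-s(z)(\varphi(u)-\varphi(v))$. The values of $\varphi$ therefore cancel in the following expression:
\begin{align*}
\sigma_{zv}+\sigma_{uy}-\sigma_{zy}-\sigma_{uv}
&=R_{zv}+R_{uy}-R_{zy}-R_{uv}\\
&=2(\Gamma_{zy}+\Gamma_{uv}-\Gamma_{zv}-\Gamma_{uy}).
\end{align*}
As $\sigma\ge0$, this implies
$$2\Gamma_{zy}\le\sigma_{zv}+\sigma_{uy}+2\Gamma_{zv}+2\Gamma_{uy}-2\Gamma_{uv}.$$
Since $\Gamma$ annihilates constant vectors, $\Gamma\chi_A=-\Gamma\chi_B=\frac12s(z)\Gamma s$ and $\chi_A^{\mathsf T}\Gamma\chi_B=-\frac14Q(s)$. Summing over $u\in A$ and $v\in B$, we get
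\begin{equation}\label{eq:four}
2|A||B|\,\Gamma_{zy}\le n\Big(\sigma(z)+\sigma(y)+|(\Gamma s)(z)|+|(\Gamma s)(y)|\Big)+\frac12Q(s).
\end{equation}

The right side of (\ref{eq:four}) is defined and nonnegative in every outcome. By Claim \ref{cl:moments}, its mean is at most
$$\alpha n\big((4+2\sqrt6)\sqrt n+15\big)\le9\alpha n^{3/2}.$$
Take the left side to be zero when $z$ and $y$ are not separated. Since $2|A||B|=(n^2-Z^2)/2$, it follows from (\ref{eq:Z}) and Claim \ref{cl:fixed} that its mean is at least
$$\frac{n^2\ell_{zy}-n}2\,\Gamma_{zy}\ge0.249\,n^2\,\Gamma_{zy}.$$
The claim follows because $9/0.249<37$.
\end{proof}

Every edge $uv$ of $G$ has $c_{uv}R_{uv}>\frac13$ by Lemma \ref{lem:cond}. Since $\delta(G)\ge4$, Lemma \ref{lem:network} applies. It contradicts Claim \ref{cl:star}, as $37/\sqrt n<\frac1{100}$.
\end{proof}

\section{Vertices of small degree}

We need two reductions. The first is the standard lifting operation, used for vertices of degree at least four in \cite[Lemma 4.1]{HLL}. When applying it, note that two edges at a vertex can be oriented to give any net outflow modulo $3$, and one edge can give any nonzero net outflow.

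\begin{lemma}\label{lem:lift}
Let $\beta$ be a $Z_3$-boundary of $G$, let $U\subseteq V(G)$, and let $y_1uy_2$ be a path with $u\in U$ and $y_1,y_2\notin U$. Suppose that the edges meeting $U$, other than the two edges of this path, can be oriented with net outflow $\beta(v)$ modulo $3$ at every $v\in U$. If $G-U+y_1y_2$ is $Z_3$-connected, then $G$ has a $\beta$-orientation.
\end{lemma}

\begin{proof}
Subtracting the net outflows of the oriented edges from $\beta$ leaves a $Z_3$-boundary of $G-U+y_1y_2$. Realize it by an orientation, and direct the path $y_1uy_2$ in the same way as the new edge $y_1y_2$.
\end{proof}

\begin{lemma}\label{lem:add}
Let $F$ be a $Z_3$-reduced graph on at least six vertices with $\df(F)\le5$. Let $F'$ be obtained by adding one edge, possibly parallel to an existing edge. Then $F'$ is $Z_3$-reduced or $Z_3$-connected. If $\df(F)=4$, then $F'$ is $Z_3$-connected.
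\end{lemma}

\begin{proof}
Suppose that $F'$ is neither. Choose a maximal set $X$ with $|X|\ge2$ such that $F'[X]$ is $Z_3$-connected. Then $X\ne V(F)$, and $X$ contains both ends of the new edge.

The graph $F''=F'/F'[X]$ is $Z_3$-reduced. Indeed, a nontrivial $Z_3$-connected subgraph of $F''$ would either lie in $F$, or contain the contracted vertex and enlarge $X$ by Lemma \ref{lem:lai}. Moreover,
$$\df(F[X])+\df(F'')=\df(F)\le5.$$
By (\ref{eq:def}), one of $F[X]$ and $F''$ has two vertices and the other has at most four. Hence $|V(F)|\le5$, a contradiction.

If $\df(F)=4$, then $\df(F')=3$, so $F'$ is not $Z_3$-reduced by (\ref{eq:def}).
\end{proof}

The next lemma removes the vertices of degree three. Linear dependence over $Z_3$ at such vertices was also exploited, for the lower bound, by Dvo\v{r}\'ak and Norin \cite{DN}.

\begin{lemma}\label{lem:three}
Let $G$ be a $Z_3$-reduced graph on $n\ge16$ vertices with $\df(G)=4$. Then $G-V_3(G)$ has more than $n/2$ vertices, deficiency $4$, and minimum degree at least $4$.
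\end{lemma}

\begin{proof}
Write $V_3=V_3(G)$. Deleting two adjacent vertices of $V_3$ would leave a graph of deficiency $3$, contrary to (\ref{eq:def}). So $V_3$ is independent, and $\df(G-W)=4$ for every $W\subseteq V_3$.

\begin{claim}\label{cl:half}
$|V_3|<n/2$.
\end{claim}

\begin{proof}
Fix $\beta$ such that $G$ has no $\beta$-orientation. If $v\in V_3$ has neighbors $y$ and $y'$, then $G-v+yy'$ is $Z_3$-connected by Lemma \ref{lem:add}. Lemma \ref{lem:lift} with $U=\{v\}$ therefore forces $\beta(v)=0$.

Suppose that the claim fails. Choose $W\subseteq V_3$ with $|W|=\lceil n/2\rceil$, and let $H=G-W$. Then $H$ has $k=\lfloor n/2\rfloor\ge8$ vertices. Let $N(v)$ be the set of neighbors of $v$. The vectors $\chi_{N(v)}$ with $v\in W$ lie in the $(k-1)$-dimensional space of $Z_3$-boundaries of $H$. Hence there are a nonempty set $W_0\subseteq W$ and signs $\varepsilon_v\in\{1,-1\}$ with
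$$\sum_{v\in W_0}\varepsilon_v\chi_{N(v)}\equiv0\pmod3.$$
Fix $v_0\in W_0$ and put $N=N(v_0)$.

Making $v\in W$ a sink or a source satisfies the condition at $v$, and contributes $\xi_v\chi_{N(v)}$ to the net outflows on $V(H)$, where $\xi_v=1$ or $\xi_v=-1$, respectively. Choose signs $\rho$ and $\xi_{v_0}$ freely. Set $\xi_v=\rho\varepsilon_v$ on $W_0\setminus\{v_0\}$, and $\xi_v=1$ on $W\setminus W_0$. Modulo $3$, the total contribution is
$$\sum_{v\in W\setminus W_0}\chi_{N(v)}+(\xi_{v_0}-\rho\varepsilon_{v_0})\chi_N,$$
and the last coefficient takes all three values. So there is a $Z_3$-boundary $\beta'$ of $H$ such that $H$ has no $(\beta'+i\chi_N)$-orientation for any $i\in Z_3$.

We now apply Section 2 to $H$. Give every pair the weight $1.3/\binom k2$, and add $0.9$ to each of the three pairs in $N$. The resulting function $w$ has total $4$. As $\binom k2\ge28$, we have $w(X)<2$ if $|X|=2$, and $w(X)<3$ if $|X|\le4$. So $w$ is admissible by (\ref{eq:def}). Let $x$ minimize $Q$ over
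$$\cL^*=\bigcup_{i\in Z_3}\cL(\beta'+i\chi_N).$$
Then $x$ belongs to an obstruction $(x,S)$ for one of these three boundaries.

We show that the sum of $\theta$ over the pairs in $N$ is at most $\frac43$. This is clear if $S$ does not split $N$. Otherwise, write $N=\{y_1,y_2,y_3\}$ so that $S$ separates $y_1$ from $y_2$ and $y_3$. Let $\kappa=1$ if $y_1\in S$, and $\kappa=-1$ if not. For $j=2,3$ put
$$r_j=R_{y_1y_j}\qquad\text{and}\qquad g_j=\kappa\big(\varphi(y_1)-\varphi(y_j)\big),$$
with the labels chosen so that $r_2\le r_3$.

Let $\nu=2\chi_{y_1}-\chi_{y_2}-\chi_{y_3}$. Since $2\nu\equiv\chi_N\pmod3$, the vector $x-2\kappa\nu$ lies in $\cL^*$. The inequality $Q(x-2\kappa\nu)\ge Q(x)$ and the triangle inequality give
$$3(g_2+g_3)\le Q(\nu)=2r_2+2r_3-R_{y_2y_3}\le3r_2+r_3.$$
Also $g_2\le r_2$ by Lemma \ref{lem:obs}. Therefore
$$\theta_{y_1y_2}+\theta_{y_1y_3}
=\frac{g_2+g_3}{r_3}+g_2\Big(\frac1{r_2}-\frac1{r_3}\Big)
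\le\Big(\frac{r_2}{r_3}+\frac13\Big)+\Big(1-\frac{r_2}{r_3}\Big)=\frac43.$$
It follows that
$$w\cdot\theta\le0.9\cdot\frac43+1.3\cdot\frac{k}{2(k-1)}\le1.2+1.3\cdot\frac47<2,$$
contrary to Lemma \ref{lem:obs}.
\end{proof}

Now let $H=G-V_3$, which has more than $n/2\ge8$ vertices by Claim \ref{cl:half}. For $u\in V(H)$ we have $\df(H-u)=d_H(u)+1$, so $d_H(u)\ge3$ by (\ref{eq:def}). Suppose that $u$ has exactly three neighbors $y_1,y_2,y_3$ in $H$. Since $u\notin V_3$, it also has a neighbor $v\in V_3$. By Lemma \ref{lem:add}, the graph $H-u+y_1y_2$ is $Z_3$-connected.

Let $G'=G[V(H)\cup\{v\}]$, and take any $Z_3$-boundary of $G'$. Orient $uv$ and $uy_3$ to give the required net outflow at $u$. Then orient the other two edges at $v$ to give the required net outflow at $v$. By Lemma \ref{lem:lift} with $U=\{u,v\}$, the boundary is realized in $G'$. Thus $G'$ is $Z_3$-connected, although $G$ is $Z_3$-reduced. This contradiction shows that $\delta(H)\ge4$.
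\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $G$ is $Z_3$-reduced, with $n\ge3\cdot10^7$ vertices and more than $3n-8$ edges. Then $\df(G)=4$ by (\ref{eq:def}). By Lemma \ref{lem:three}, the $Z_3$-reduced graph $G-V_3(G)$ has deficiency $4$, minimum degree at least $4$, and more than $1.5\cdot10^7$ vertices. This contradicts Theorem \ref{thm:deg4}.

The bound applies to $3$-flow-critical graphs by Theorem \ref{thm:source}, and it is attained by $K_{3,n-3}^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $G$ be the chosen graph, so that $\df(G)=4$. Li, Luo and Wang \cite[Lemma 2.10]{LLW} showed that a $Z_3$-reduced graph on seven vertices has at most $13$ edges. Hence $n\ge8$. By the minimality of $n$, every vertex $u$ satisfies $d(u)+1=\df(G-u)\ge5$.

Suppose that $d(u)=4$, and let $y_1$ and $y_2$ be two neighbors of $u$. The graph $G-u+y_1y_2$ has deficiency $4$ and $n-1\ge7$ vertices, so it is not $Z_3$-reduced. By Lemma \ref{lem:add} it is $Z_3$-connected. Then so is $G$, by Lemma \ref{lem:lift} with $U=\{u\}$, a contradiction.

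Thus $\delta(G)\ge5$. Now $5n\le2(3n-7)$ gives $n\ge14$, and Theorem \ref{thm:deg4} gives $n<1.5\cdot10^7$. Finally, if $|S|\ge2$ and $|S^c|\ge2$, then (\ref{eq:def}) yields
$$d(S)=\df(S)+\df(S^c)-1\ge5.$$
Hence $G$ is $5$-edge-connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADLMSS} A. S. \'Arnad\'ottir, Z. Dvo\v{r}\'ak, B. Lidick\'y, B. Moore, E. Smith-Roberge and R. \v{S}\'amal, Flow-critical graphs, arXiv:2502.01451.

\bibitem{AGMOS} A. Asadpour, M. X. Goemans, A. Madry, S. Oveis Gharan and A. Saberi, An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem, {\it Oper. Res.} 65 (2017), 1043--1061.

\bibitem{DF} Z. Dvo\v{r}\'ak and C. Feghali, Solution to a problem of Gr\"unbaum on the edge density of $4$-critical planar graphs, arXiv:2311.03132.

\bibitem{DM} Z. Dvo\v{r}\'ak and B. Mohar, On density of $Z_3$-flow-critical graphs, arXiv:2205.07498.

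\bibitem{DN} Z. Dvo\v{r}\'ak and S. Norin, Sparsity of $3$-flow critical graphs, arXiv:2404.00324.

\bibitem{Edmonds} J. Edmonds, Matroids and the greedy algorithm, {\it Math. Programming} 1 (1971), 127--136.

\bibitem{Hakimi} S. L. Hakimi, On the degrees of the vertices of a directed graph, {\it J. Franklin Inst.} 279 (1965), 290--308.

\bibitem{HLL} M. Han, H.-J. Lai and J. Li, Nowhere-zero $3$-flow and $\mathbb{Z}_3$-connectedness in graphs with four edge-disjoint spanning trees, {\it J. Graph Theory} 88 (2018), 577--591.

\bibitem{JLPT} F. Jaeger, N. Linial, C. Payan and M. Tarsi, Group connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow properties, {\it J. Combin. Theory Ser. B} 56 (1992), 165--182.

\bibitem{Jafari} A. Jafari, The modular Nash--Williams theorem, arXiv:2610.07034.

\bibitem{Kakutani} S. Kakutani, A generalization of Brouwer's fixed point theorem, {\it Duke Math. J.} 8 (1941), 457--459.

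\bibitem{Lai} H.-J. Lai, Group connectivity of $3$-edge-connected chordal graphs, {\it Graphs Combin.} 16 (2000), 165--176.

\bibitem{LLW} J. Li, R. Luo and Y. Wang, Nowhere-zero $3$-flow of graphs with small independence number, {\it Discrete Math.} 341 (2018), 42--50.

\bibitem{LMSWW} J. Li, Y. Ma, Y. Shi, W. Wang and Y. Wu, On $3$-flow-critical graphs, {\it European J. Combin.} 100 (2022), 103451; arXiv:2003.09162.

\bibitem{LP} R. Lyons and Y. Peres, {\it Probability on Trees and Networks}, Cambridge University Press, 2016.

\end{thebibliography}

\end{document}
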